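\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\hcal}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\newtheorem*{theono}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Balanced embeddings and stability]{Infinite dimensional balanced embeddings: stability and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Kempf--Ness theorem for balanced embeddings of non-compact complex manifolds into a projective Hilbert space. An embedding that is balanced near infinity can be moved to a balanced one exactly when it is stable and, if its Berezin transform is recurrent, its total error vanishes. We deduce existence and uniqueness theorems in all dimensions $n\geq2$, for Calabi--Yau manifolds with a compact divisor and for $\C^n$ with an algebraic hypersurface. We also show that every Stein manifold of infinite volume has a balanced embedding.
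\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{SS}, J. Sun and S. Sun posed a balanced embedding problem for non-compact manifolds, as a local model for the quantization of singular K\"ahler metrics.

Let $X$ be a connected non-compact complex manifold with a Radon measure $m$, and let $\hcal$ be a separable Hilbert space of infinite dimension. Write $\iota([z])$ for the orthogonal projection onto the line $[z]$. A holomorphic map $F:X\to\PP(\hcal)$ is \emph{$m$-balanced} if, in the weak sense,
$$\int_X\iota(F(x))\,dm(x)=I.$$
For a divisor $D$, volume forms $\mu$ on $X$ and $\nu$ on $D$, and $m=\mu+\beta\nu$, this is the $(\beta,1)$-balanced condition of \cite{SS}. By an embedding we mean an injective holomorphic immersion.

The case treated so far is $(X,D)=(\C,0)$.

\begin{theono}[{\cite{SS}, \cite[Corollary 7.5]{S3}}]
For $\beta\in[0,1)$ there is an entire function $f(x)=\sum c_ix^i$ with $c_i>0$ and $\int_0^\infty c_ix^i/f\,dx=1-\beta\delta_{0i}$. As $x\to+\infty$,
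\begin{equation}\label{e-model}
\Big(x\frac d{dx}\Big)^2\log f=x+O\big(x^{-1/2}(\log x)^{13}\big).
\end{equation}
\end{theono}

Hence $\log f=x+a\log x+c+o(1)$, where $a$ is the number called $\omega(\beta)$ in \cite{S3}. The function $f$ is unique up to scale by \cite{S2}, and by \cite{MW} for $\beta=0$.

In finite dimensions, existence is decided by a stability condition on linear subspaces \cite{BLY,Don,BG}. It is pointed out in \cite{SS} that no notion of stability has been developed in infinite dimensions, and \cite{S3} names more general balanced embedding problems as a goal. This article addresses both points.

Let $(L,h)$ be a holomorphic line bundle with a continuous metric, and let $H$ be the space of holomorphic sections in $L^2(h,m)$. An orthonormal basis $\{s_j\}$ gives the Bergman function $\rho=\sum|s_j|_h^2$ and, if there are no base points, a map $F=[s_0:s_1:\cdots]$. This map is always balanced for the measure $m_0=\rho m$. So the problem is to pass from $m_0$ to $m$ by the action of the group $GL(\hcal)$ of bounded invertible operators.

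\begin{defin}
(1) $(F,m)$ is \emph{stable} if $m(F^{-1}\PP(W))<\dim W$ for every non-zero finite dimensional subspace $W\subset\hcal$.

(2) $(F,m_0)$ is a \emph{balanced pair} if $F$ is $m_0$-balanced and there is an absolutely continuous measure $\mu_0\leq m_0$, with almost everywhere positive density, such that $\int\iota(F)d\mu_0\geq cI$ for some $c>0$.

(3) The \emph{Berezin transform} of a balanced pair is the Markov operator
$$\B\psi(x)=\int P(x,y)\psi(y)dm_0(y),\qquad P(x,y)=\tr\big(\iota(F(x))\iota(F(y))\big).$$
The pair is \emph{parabolic} if every bounded continuous $\psi$ with $\B\psi\leq\psi$ is constant.
\end{defin}

For an $L^2$ embedding of $(X,D)$, the condition on $\mu_0$ says that restriction to $D$ is bounded in $L^2$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $(F,m_0)$ be a balanced pair and let $m=\theta m_0$, where $\log\theta$ is a bounded Borel function with compact support. There is $g\in GL(\hcal)$ such that $gF$ is $m$-balanced if and only if
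\begin{itemize}
\item[(a)] $(F,m)$ is stable, and
\item[(b)] $(F,m_0)$ is not parabolic, or $\int(\theta-1)dm_0=0$.
\end{itemize}
In the parabolic case $gF$ is unique up to $U(\hcal)$.
\end{theorem}

No assumption is made on the geometry of $X$. For the Gaussian embedding of $\C^n$, the operator $\B$ is a Gaussian random walk, which is parabolic only for $n=1$. Thus on the plane, adding mass forces one to leave the orbit, in line with the jumping of orbits discussed in \cite{SS}.

In applications the error $\rho-1$ only decays. We call the metric $h$ \emph{balanced} if $\rho\equiv1$, so that $F$ is $m$-balanced. We call $(L,h,m)$ \emph{stable} if
$$m(Z)<\dim H|_Z$$
for every non-empty analytic set $Z$ with $\dim H|_Z<\infty$. Equivalently, there are no base points and $(F,m)$ is stable. A metric is \emph{asymptotic to $h$} if it equals $he^{-u}$ with $u$ continuous and $u\to0$ at infinity.

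\begin{theorem}\label{thm-decay}
Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n\geq2$ with $\Ric\geq0$ and Euclidean volume growth. Let $(L,h,m)$ have bounded geometry (Definition \ref{d-bg}). Suppose that $\rho\to1$ at infinity and that, for some $\gamma\in(0,1]$,
\begin{equation}\label{e-morrey}
\int_{B(x,R)}|\rho-1|\,dm\leq CR^{2n-2-\gamma}\qquad(x\in X,\ R\geq1).
\end{equation}
Then there is a balanced metric asymptotic to $h$ if and only if $(L,h,m)$ is stable. This metric is unique.
\end{theorem}

The first application includes all asymptotically conical Calabi--Yau manifolds with integral K\"ahler class. Its second part extends to them the compact results of \cite{Don,Ke}.

\begin{theorem}\label{thm-cy}
Let $(X,\omega)$ be a complete Ricci-flat K\"ahler manifold of dimension $n\geq2$ with Euclidean volume growth, whose curvature tends to zero at infinity. Let $(L,h)$ have curvature form $\omega$, and put $\mu_k=(k\omega)^n/n!$.
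\begin{itemize}
\item[(1)] Let $k\geq1$ and let $\sigma$ be a finite measure with compact support. There is a $(\mu_k+\sigma)$-balanced metric asymptotic to $h^k$ if and only if $(L^k,h^k,\mu_k+\sigma)$ is stable, and it is unique. In particular, let $\sigma=\beta\nu$, where $\beta\geq0$ and $\nu$ is a volume form on a compact connected smooth divisor $D$. If $H$ has no base points, the condition is $\beta\nu(D)<\dim H|_D$.
\item[(2)] For $\sigma=0$ and $k$ large the balanced metric exists, and its curvature form $\omega_k$ satisfies $\sup_X|k^{-1}\omega_k-\omega|_\omega\to0$.
\end{itemize}
\end{theorem}

The second application has a non-compact divisor. It shows that the function $f$ is indeed the model transverse to a divisor in every dimension.

\begin{theorem}\label{thm-hyp}
Let $Q$ be a polynomial on $\C^n$, $n\geq2$, whose top degree part has no critical point outside the origin. Let $D=\{Q=0\}$, let $\pi^n\mu$ be Lebesgue measure, and let $\pi^{n-1}\nu$ be the area measure of $D$. For every $\beta\in[0,1)$ there is a unique $(\mu+\beta\nu)$-balanced metric $e^{-\phi}$ on the trivial bundle such that, as $|z|\to\infty$,
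\begin{equation}\label{e-phi}
\phi=|z|^2+\log f(\delta^2)-\delta^2+a\log|\nabla Q|^2+o(1),\qquad\delta=\frac{|Q|}{|\nabla Q|}.
\end{equation}
It defines a $(\beta,1)$-balanced embedding of $(\C^n,D)$.
\end{theorem}

Finally, if no orbit is prescribed and the components of $F$ need not span the whole Bergman space, the existence problem is unobstructed in great generality.

\begin{theorem}\label{thm-stein}
Let $X$ be a Stein manifold, and suppose that $m$ dominates a volume form of infinite total mass. Then $X$ has an $m$-balanced embedding if and only if every atom of $m$ has mass less than $1$.
\end{theorem}

All of these results concern a fixed measure. We do not treat the variant in which the measure is the Fubini--Study volume of $F$.

\

The proof of Theorem \ref{thm-main} uses a perturbed equation, in the spirit of Tian--Yau \cite{TY}, which is solved by contraction. There are three difficulties in using it.

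The first is that the solution may degenerate on a compact set. We test the equation against spectral projections of the solution, and extract from any degeneration a destabilizing subspace, which is forced to have finite dimension.

The second is that the solution may drift, as a whole, away from its value at infinity. The same test then produces cut-off operators of bounded energy, and these exist only in the parabolic case.

The third arises in Theorem \ref{thm-decay}, where the error may have infinite mass. An operator inequality bounds the non-linear equation on both sides by linear inequalities for $\B$, and this gives barriers near infinity. That $\B$ linearizes Donaldson's iteration in the compact case is due to \cite{IKPS}.

\

Section \ref{sec-2} collects the properties of $\B$. Sections \ref{sec-3} and \ref{sec-4} prove Theorem \ref{thm-main}, and Section \ref{sec-5} proves Theorem \ref{thm-decay}. The two applications are in Section \ref{sec-6}. The last section, which is independent of the others, proves Theorem \ref{thm-stein}.

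\section{Setting-up}\label{sec-2}
\subsection*{Notations}
We fix a balanced pair $(F,m_0)$. The letters $c,C$ denote positive constants that may change from line to line.
\begin{itemize}
\item $k_x$ is a unit vector in the line $F(x)$, and $\Pi_W$ is the projection onto a closed subspace $W$.
\item For a bounded operator $R$, we put $\sy R(x)=(Rk_x,k_x)$. For $R$ self-adjoint, $\Var R=\sy{R^2}-\sy R^2$.
\item For a bounded Borel function $\psi$, we put $S_\psi=\int\psi\,\iota(F)\,dm_0$. Thus $S_1=I$ and $\sy{S_\psi}=\B\psi$.
\item $\E(\psi)=\frac12\iint|\psi(x)-\psi(y)|^2P(x,y)\,dm_0dm_0$. For real $\psi\in L^1\cap L^\infty$ this equals $\|\psi\|_2^2-(\B\psi,\psi)$, and $(\B\psi,\psi)=\tr S_\psi^2$.
\end{itemize}

\subsection{Preparation}
The map $V\xi=(\xi,k_x)$ is an isometry into $L^2(m_0)$, and $S_\psi=V^*\psi V$. So bounded pointwise convergence of $\psi_j$ gives strong convergence of $S_{\psi_j}$. If $R_j\to R$ weakly, then $\sy{R_j}\to\sy R$ locally uniformly.

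If $R\geq0$ is non-zero, then $\sy R$ vanishes exactly on the proper analytic set $F^{-1}\PP(\ker R)$. In particular, $P(x,\cdot)>0$ on a dense open set. Since $\mu_0$ does not charge a proper analytic set $Z$,
\begin{equation}\label{e-trace}
c\tr R\leq\int_{X\setminus Z}\sy R\,dm_0,\qquad\int_X\sy R\,dm_0=\tr R\qquad(R\geq0).
\end{equation}

Let $\log\theta$ be bounded, let $g\in GL(\hcal)$, and put $G=g^*g$. Then $gF$ is $\theta m_0$-balanced if and only if
\begin{equation}\label{e-bal}
S_{\theta/\sy G}=G^{-1}.
\end{equation}
In that case $(gF,\theta m_0)$ is again a balanced pair. Stability is invariant under $GL(\hcal)$.

\begin{lem}\label{lem-nec}
A balanced pair is stable.
\end{lem}
\begin{proof}
Let $0<\dim W<\infty$ and $Z=F^{-1}\PP(W)$. Then $Z\neq X$, and \eqref{e-trace} gives $\dim W=\int\sy{\Pi_W}dm_0\geq m_0(Z)+c\dim W$.
\end{proof}

\begin{lem}\label{lem-choi}
If $\log\psi$ is bounded and $0<s\leq1$, then
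$$(\B\psi)^{-s}\leq\sy{S_\psi^{-s}}\leq\big(\B(1/\psi)\big)^s.$$
\end{lem}
\begin{proof}
The block operator $\left(\begin{smallmatrix}S_\psi&I\\I&S_{1/\psi}\end{smallmatrix}\right)$ is non-negative, because its symbol is. This gives Choi's inequality $S_\psi^{-1}\leq S_{1/\psi}$ \cite{Ch}. By Jensen's inequality, $\sy{S_\psi}^{-s}\leq\sy{S_\psi^{-s}}\leq\sy{S_\psi^{-1}}^s$.
\end{proof}

\subsection{The two types of pairs}
\begin{lem}\label{lem-par}
Suppose that $(F,m_0)$ is parabolic and that $G$ solves \eqref{e-bal}, where $\theta\geq1$ everywhere or $\theta\leq1$ everywhere. Then $\theta=1$ $m_0$-almost everywhere and $G$ is a scalar.
\end{lem}
\begin{proof}
If $\theta\geq1$, Lemma \ref{lem-choi} gives $\sy G\leq\B(\sy G/\theta)\leq\B\sy G$. So $\sy G$ is constant and $\B(1-1/\theta)=0$. Integrating gives $\theta=1$ almost everywhere, and then $G$ is a scalar by \eqref{e-bal}. If $\theta\leq1$, use $\sy G^{-1}\leq\B(\theta/\sy G)$ instead.
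\end{proof}

The next lemma is an operator form of the usual recurrence criterion for Dirichlet forms \cite{FOT}.

\begin{lem}\label{lem-rec}
Let $0\leq E_j\leq I$ be operators of finite rank with $\int\Var E_j\,dm_0\leq C$. Suppose that $E_j\to E$ weakly and $\tr(I-E)<\infty$. Then $(F,m_0)$ is parabolic.
\end{lem}
\begin{proof}
Put $\psi=\sy{E_j}$. From $0\leq\tr(E_j-S_\psi)^2=\tr E_j^2-2\|\psi\|_2^2+\tr S_\psi^2$ we get
$$\E(\psi)\leq\tr E_j^2-\|\psi\|_2^2=\int\Var E_j\,dm_0.$$
So the functions $\psi_j=\sy{E_j}+\sy{I-E}\in L^1\cap L^\infty$ have bounded energy, and they tend to $1$ pointwise. The differences $\psi_j(x)-\psi_j(y)$ therefore tend weakly to $0$ in $L^2(P\,dm_0dm_0)$. Passing to convex combinations, we may assume $\E(\psi_j)\to0$.

Let $v$ be continuous with $1\leq v\leq2$ and $\B v\leq v$. The inequality
$$2\psi_j(x)\psi_j(y)\leq\psi_j(x)^2\frac{v(y)}{v(x)}+\psi_j(y)^2\frac{v(x)}{v(y)}$$
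gives $\int\psi_j^2(v-\B v)v^{-1}dm_0\leq\E(\psi_j)$. By Fatou's lemma, $\B v=v$. The same argument applies to $\sqrt v$. So equality holds in $\B\sqrt v\leq\sqrt{\B v}$, and $v$ is constant.
\end{proof}

\section{The perturbed equation}\label{sec-3}
Let $\theta$ be as in Theorem \ref{thm-main}. Fix a compact set $K$ with non-empty interior outside which $\theta=1$. In this section and the next, $\sigma$ denotes the finite signed measure $m-m_0$.

\begin{prop}
For every $\epsilon>0$ there is a compact self-adjoint operator $A$ such that $G=e^A$ satisfies
\begin{equation}\label{e-eps}
S_{\theta/\sy G}=G^{-1-\epsilon}.
\end{equation}
\end{prop}
\begin{proof}
The positive invertible operators are complete in Thompson's metric $\inf\{t:e^{-t}G\leq G'\leq e^tG\}$, which induces the norm topology \cite{Th}. Put $s=1/(1+\epsilon)$. Since $t^s$ is operator monotone, the map $G\mapsto S_{\theta/\sy G}^{-s}$ contracts this metric by the factor $s$.

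It remains to see that the map preserves the closed subset where $G-I$ is compact. Approximating $G-I$ by operators of finite rank, we write $\theta/\sy G-1$ as the sum of an integrable function and a uniformly small one. Integrable symbols give operators of trace class, so $S_{\theta/\sy G}-I$ is compact.
\end{proof}

For the rest of the section $G=e^A$ is such a solution. All constants are independent of $\epsilon$.

\begin{lem}\label{lem-max}
We have $\|G\|\leq\max(1,C\sup_K\sy G)$ and $\|G^{-1}\|\leq\max(1,C\sup_K\sy G^{-1})$.
\end{lem}
\begin{proof}
If $\|G\|=e^t>1$, there is a unit eigenvector $\xi$ with eigenvalue $e^t$. By \eqref{e-eps},
$$\int|(\xi,k_x)|^2\Big(\frac{e^t\theta}{\sy G}-1\Big)dm_0=e^{-\epsilon t}-1<0.$$
The integrand is non-negative outside $K$. So $e^t\theta<\sy G$ at some point of $K$. The lowest eigenvalue is treated in the same way.
\end{proof}

Let $p_x$ be the spectral measure of $A$ at $k_x$, and let $p_x^*=e^tp_x(dt)/\sy G(x)$. Both are probability measures on $\mathbb R$, and $p_x(q)=\sy{q(A)}(x)$. Call $q:\mathbb R\to[0,1]$ a \emph{cut-off} if it is non-increasing and is identically $0$ or identically $1$ near the origin. Chebyshev's inequality for monotone functions gives $p_x(q)\geq p_x^*(q)$. We define
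$$\Phi(q)=\int\big(p_x(q)-p_x^*(q)\big)dm_0.$$

\begin{lem}\label{lem-flux}
Let $q$ be a cut-off.
\begin{itemize}
\item[(1)] $\Phi(q)\leq\int(p_x^*(q)-q(0))\,d\sigma\leq|\sigma|(X)$.
\item[(2)] If $q(0)\sigma(X)=0$, then $\int_{K'}p_x(q)\,dm_0\leq\int_{K'}p_x^*(q)\,dm$ for every compact $K'\supset K$.
\item[(3)] If $q$ is $1$-Lipschitz, then $\int\Var q(A)\,dm_0\leq e|\sigma|(X)$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\chi=q-q(0)$. Then $\chi(A)$ has finite rank and $t\chi(t)\leq0$. By \eqref{e-eps},
$$\int p_x^*(\chi)\,dm=\tr\big(\chi(A)e^{-\epsilon A}\big)\geq\tr\chi(A)=\int p_x(\chi)\,dm_0.$$
This is (1). Restricting the non-negative integrand of $\Phi(q)$ to $K'$ gives (2).

For (3), let $p'_x$ be the probability measure proportional to $e^{-q}p_x$. Then $p_x^*$ is proportional to $e^{t+q}p'_x$, and $t+q(t)$ is non-decreasing. So $p_x^*(q)\leq p'_x(q)$. Also
$$p_x(q)-p'_x(q)=-\frac{\operatorname{Cov}_{p_x}(q,e^{-q})}{p_x(e^{-q})}\geq e^{-1}\Var q(A)(x).$$
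Now integrate and apply (1).
\end{proof}

\section{Removing the perturbation}\label{sec-4}
Take $\epsilon_j\to0$, let $G_j=e^{A_j}$ be the corresponding solutions, and put
$$b_j=\log\sup_K\sy{G_j},\qquad\tilde G_j=e^{-b_j}G_j.$$
We pass to subsequences freely. If $b_j$ is bounded below, then $\tilde G_j$ is bounded by Lemma \ref{lem-max}. It then converges weakly to an operator $\tilde G\geq0$ with $\sup_K\sy{\tilde G}=1$.

\subsection{The height}
\begin{lem}\label{lem-zero}
If $\sigma(X)=0$, then $\inf_K\sy{G_j}\leq C$ and $b_j\geq-C$.
\end{lem}
\begin{proof}
Let $q$ be the indicator of $(-\infty,1]$. Then $p_x^*(q)\leq e\,p_x(q)/\sy{G_j}$. Also $q(A_j)\neq0$, since $A_j$ is compact, and so $\int_Kp_x(q)dm_0>0$. Lemma \ref{lem-flux}(2) gives $\inf_K\sy{G_j}\leq e\sup\theta$.

Now let $q$ be the indicator of $(-\infty,-1)$. Since $m(K)=m_0(K)$, the same lemma gives
$$\int_Kp_x(1-q)\,dm_0\geq\int_Kp_x^*(1-q)\,dm\geq e^{-1-b_j}(\inf\theta)\int_Kp_x(1-q)\,dm_0.$$
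The left side is positive, so $b_j\geq-C$.
\end{proof}

\begin{lem}\label{lem-height}
If $(F,m_0)$ is not parabolic, then $b_j$ is bounded.
\end{lem}
\begin{proof}
Suppose $|b_j|\to\infty$. Let $q_j$ equal $1$ up to $b_j/2$, equal $0$ from $b_j/2+1$ on, and be linear in between. For large $j$ this is a $1$-Lipschitz cut-off.

If $b_j\to-\infty$, then $E_j=q_j(A_j)$ has finite rank. On $K$ we have
$$\sy{I-E_j}\leq e^{-b_j/2}\sy{G_j}\leq e^{b_j/2}\to0.$$
Since $K$ has interior points, $E_j\to I$ weakly.

If $b_j\to+\infty$, then $E_j=I-q_j(A_j)$ has finite rank. Let $E$ be its weak limit, and let $Z$ be the zero set of $\sy{\tilde G}$. Outside $Z$ we have $p_x^*(q_j)\leq e^{1-b_j/2}/\sy{\tilde G_j}\to0$. By Fatou's lemma and Lemma \ref{lem-flux}(1),
$$\int_{X\setminus Z}\sy{I-E}\,dm_0\leq|\sigma|(X).$$
So $\tr(I-E)<\infty$ by \eqref{e-trace}.

In both cases Lemma \ref{lem-flux}(3) and Lemma \ref{lem-rec} show that the pair is parabolic, a contradiction.
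\end{proof}

\subsection{The oscillation}
\begin{prop}\label{prop-bound}
Under conditions (a) and (b) of Theorem \ref{thm-main}, $G_j$ and $G_j^{-1}$ are bounded along a subsequence.
\end{prop}
\begin{proof}
By the two lemmas above, $b_j$ is bounded below, so $\tilde G$ is defined and non-zero. Let $W=\ker\tilde G$ and $Z=F^{-1}\PP(W)$. We claim that $W=0$.

Take $t$ large and different from all $b_j$, and let $q_j$ be the indicator of $(-\infty,b_j-t)$. Either $\sigma(X)=0$, or $b_j$ is bounded and $q_j(0)=0$. So Lemma \ref{lem-flux}(2) applies. We have
$$p_x^*(q_j)\leq\min\big(1,e^{-t}/\sy{\tilde G_j}\big),\qquad0\leq I-q_j(A_j)\leq e^t\tilde G_j.$$
The second inequality shows that any weak limit of $q_j(A_j)$ is the identity on $W$, and hence dominates $\Pi_W$. Letting $j\to\infty$ and then $t\to\infty$, we obtain
\begin{equation}\label{e-destab}
\int_{K'}\sy{\Pi_W}\,dm_0\leq m(Z\cap K')
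\end{equation}
for every compact $K'\supset K$.

Since $\sy{\Pi_W}=1$ on $Z$, this says that $\int_{K'\setminus Z}\sy{\Pi_W}dm_0\leq\sigma(Z)$. Let $K'$ exhaust $X$. By \eqref{e-trace}, $W$ has finite dimension, and \eqref{e-destab} becomes $\dim W\leq m(Z)$. Stability forces $W=0$.

Thus $\sy{\tilde G}>0$, and $\inf_K\sy{G_j}\geq ce^{b_j}$ for large $j$. If $\sigma(X)=0$, Lemma \ref{lem-zero} now bounds $b_j$ from above. So in both cases $c\leq\sy{G_j}\leq C$ on $K$, and Lemma \ref{lem-max} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Assume (a) and (b), and let $G_j\to G$ weakly. Then $S_{\theta/\sy{G_j}}\to S_{\theta/\sy G}$ strongly, and $G_j^{\epsilon_j}\to I$ in norm. By \eqref{e-eps}, $G_j^{-1}\to S_{\theta/\sy G}$ strongly. The inverses are bounded, so they converge strongly too. Hence $G$ solves \eqref{e-bal}, and we take $g=G^{1/2}$.

Conversely, let $gF$ be $m$-balanced. Then (a) holds by Lemma \ref{lem-nec}. Suppose that $(F,m_0)$ is parabolic and $\sigma(X)\neq0$. Define a measure $m'$, equal to $m_0$ outside $K$ and with $m'(K)=m(K)$, as follows. If $\sigma(X)<0$, multiply $m_0|_K$ by a constant. If $\sigma(X)>0$, add a multiple of $\mu_0|_K$. Then $m'\leq m_0$ on proper analytic sets, so $(F,m')$ is stable. The part already proved, applied to the pair $(gF,m)$, gives an $m'$-balanced map in the orbit of $F$. This contradicts Lemma \ref{lem-par}.

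Finally, if $(F,m_0)$ is parabolic, so is $(gF,m)$. Otherwise the orbit would contain a map balanced for $m_0+\mu_0|_K$, again contradicting Lemma \ref{lem-par}. That lemma, applied to $(gF,m)$, gives uniqueness.\qed

\medskip
We will also need to control the solution at infinity.

\begin{prop}\label{prop-decay}
Let $\ell\geq0$ be a bounded Borel function with $\inf_K\ell>0$, with $\ell\to0$ at infinity, and with $\B\ell\leq\ell$ outside $K$. Then $(F,m_0)$ is not parabolic. If $(F,m)$ is stable, the solution $G$ found above satisfies $\sy G\to1$ at infinity.
\end{prop}
\begin{proof}
The function $\ell'=\min(\ell,\inf_K\ell)$ satisfies $\B\ell'\leq\ell'$ everywhere. So $v=\B\ell'$ is continuous and positive, satisfies $\B v\leq v$, and tends to $0$. The pair is therefore not parabolic.

Put $s=1/(1+\epsilon_j)$ and $y=(\sy{G_j}/\theta-1)_+$. On $K$ we have $y\leq C\ell$, uniformly in $j$. Outside $K$, Lemma \ref{lem-choi} gives $\sy{G_j}\leq(1+\B y)^s$, so $y\leq s\B y$. Hence
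$$\sup(y-C\ell)_+\leq s\sup(y-C\ell)_+,$$
and $y\leq C\ell$ everywhere. The other half of Lemma \ref{lem-choi} gives the same bound for $(\theta/\sy{G_j}-1)_+$. Now let $j\to\infty$.
\end{proof}

\section{The error near infinity}\label{sec-5}
\subsection{Kernel estimates}
\begin{defin}\label{d-bg}
A triple $(L,h,m)$ over a complete, possibly compact, K\"ahler manifold $(X,\omega)$ has \emph{bounded geometry} if the following hold with uniform constants.
\begin{itemize}
\item[(1)] Every point is the center of a holomorphic chart onto the unit ball, in which the matrix of $\omega$ and its inverse are bounded in $C^2$. Over this chart $L$ has a holomorphic frame $e$ with $\log|e|_h$ bounded.
\item[(2)] $h$ is uniformly equivalent to a smooth metric $h_1$ with $c_1(h_1)+\Ric(\omega)\geq c\omega$.
\item[(3)] $m\geq c\omega^n$, and $m(B(x,1))\leq C$ for all $x$.
\end{itemize}
\end{defin}

By the mean value inequality, $\rho\leq C$, and the norms of $L^2(m)$ and $L^2(\omega^n)$ are equivalent on holomorphic sections. Let $\K_x\in H$ be the reproducing section at $x$, so that $\|\K_x\|^2=|\K_x(x)|=\rho(x)$. The next lemma is an estimate of Agmon type, as in \cite{De}. We include a proof because $m$ may be singular.

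\begin{lem}\label{lem-local}
(1) We have $\int|\K_x|^2e^{cd(x,\cdot)}dm\leq C$, and hence $|\K_x(y)|\leq Ce^{-cd(x,y)}$.

(2) Let $(L',h',m')$ over $(X',\omega')$ also have bounded geometry. Suppose that open sets containing $B(x,R)$ and $B(x',R)$ are identified holomorphically, together with their line bundles, with $x$ corresponding to $x'$. Suppose that on these sets $\omega$ and $\omega'$ agree up to a factor $2$, while $h,h'$ and $m,m'$ agree up to factors $e^{\pm\kappa}$. Then
$$|\rho(x)-\rho'(x')|\leq C(\kappa+e^{-cR}).$$
\end{lem}
\begin{proof}
Let $\tau$ be a bounded smooth function whose first and second derivatives are small. Put
$$\|\eta\|_\tau^2=\int\Big(\sup_{B(y,1)}|\eta|^2\Big)e^{-\tau(y)}\omega^n(y).$$
This dominates both $\int|\eta|^2e^{-\tau}dm$ and $\sup|\eta|^2e^{-\tau}$. By H\"ormander's estimate on complete K\"ahler manifolds \cite{Dem} and the interior estimate for $\bar\partial$, every smooth $\bar\partial$-closed $(0,1)$-form $\alpha$ with $\|\alpha\|_\tau<\infty$ equals $\bar\partial\eta$ for some $\eta$ with $\|\eta\|_\tau\leq C\|\alpha\|_\tau$.

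(1) Using a partition of unity, choose $\tau$ within $\epsilon$ of $\epsilon\min(d(x,\cdot),N)$, with first and second derivatives $O(\epsilon)$. Put $J=\int|\K_x|^2e^\tau dm$. Solve $\bar\partial\eta=\K_x\bar\partial e^\tau$ with $\|\eta\|_\tau\leq C\epsilon\sqrt J$. Then $s=e^\tau\K_x-\eta$ lies in $H$, and
$$J\leq|s(x)|+|(\eta,\K_x)|\leq C+C\epsilon\sqrt J+C\epsilon J.$$
For a small fixed $\epsilon$ this gives $J\leq C$. Let $N\to\infty$.

(2) We may assume that $\kappa\leq1$ and that $R$ is large. Let $\chi$ be a cut-off function supported in $B(x,3R/4)$ and equal to $1$ on $B(x,R/2)$, with bounded gradient. By (1), we can solve $\bar\partial\eta=\K_x\bar\partial\chi$ on $X'$ with $\|\eta\|_0\leq Ce^{-cR}$. Write $\rho,\rho'$ for $\rho(x),\rho'(x')$, and put $E=C(\kappa+e^{-cR})$. The holomorphic section $\chi\K_x-\eta$ on $X'$ has norm at most $\sqrt\rho+E$, and its length at $x'$ is at least $\rho-E$. So $\rho-\sqrt{\rho\rho'}\leq CE$. By symmetry the same holds with $\rho$ and $\rho'$ exchanged. Finally, $|\rho-\rho'|\leq2(\max(\rho,\rho')-\sqrt{\rho\rho'})$.
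\end{proof}

\subsection{The potential of the error}
Assume the hypotheses of Theorem \ref{thm-decay}, and assume that there are no base points. Then $c\leq\rho\leq C$ and $\dim H=\infty$, and $F$ forms a balanced pair with $m_0=\rho m$. Put
$$\zeta=\max(\rho,\rho^{-1})-1,\qquad w=\sum_{j\geq0}\B^j\zeta.$$
We estimate $w$ by the methods of Nash and Davies \cite{Na,Da}.

\begin{lem}\label{lem-green}
We have $\B^j\zeta\leq C(1+j)^{-1-\gamma/4}$. Here $C$ depends only on $n$, $\gamma$, $\inf\rho$, the asymptotic volume ratio, and the constants in Definition \ref{d-bg} and \eqref{e-morrey}. Moreover, $w\to0$ at infinity.
\end{lem}
\begin{proof}
Let $P_j$ be the kernel of $\B^j$. By Lemma \ref{lem-local}, $P\leq Ce^{-cd}$. Cauchy's estimates for the vector $(s_0,s_1,\dots)$ give a number $b>0$ such that $P(x,y)\geq1/2$ when $d(x,y)\leq4b$.

\emph{Step 1: $P_j\leq Cj^{-n}$.} Cover $X$ by balls $B_i$ of radius $b$ with bounded overlap, and take a uniformly Lipschitz partition of unity $\chi_i$ subordinate to them. For $\psi\in L^1\cap L^\infty$, let $\psi_i$ be the $m_0$-mean of $\psi$ on $B_i$. Since $c\leq m_0(B_i)\leq C$,
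$$\sum_i\int_{B_i}|\psi-\psi_i|^2dm_0+\sum_{B_i\cap B_l\neq\emptyset}|\psi_i-\psi_l|^2\leq C\E(\psi).$$
So $\tilde\psi=\sum\psi_i\chi_i$ satisfies
$$\|\nabla\tilde\psi\|_2^2\leq C\E(\psi),\qquad\|\tilde\psi\|_1\leq C\|\psi\|_1,\qquad\|\psi\|_2^2\leq C\|\tilde\psi\|_2^2+C\E(\psi),$$
where the norms of $\tilde\psi$ are taken with respect to $\omega^n$.

The heat kernel of $X$ is at most $Ct^{-n}$ by \cite{LY}. This gives $\|\tilde\psi\|_2^2\leq CR^2\|\nabla\tilde\psi\|_2^2+CR^{-2n}\|\tilde\psi\|_1^2$ for all $R>0$. Therefore
$$\|\psi\|_2^2\leq CR^2\E(\psi)+CR^{-2n}\|\psi\|_1^2\qquad(R\geq1).$$
Take $\psi=P_j(x,\cdot)$ and put $t_j=\|\psi\|_2^2\leq1$. Since $0\leq\B\leq1$ on $L^2$, optimizing in $R$ gives
$$t_j-t_{j+1}\geq\E(\psi)\geq ct_j^{1+1/n}.$$
So $t_j\leq Cj^{-n}$. Step 1 follows from the Cauchy--Schwarz inequality and the fact that $\sup P_j$ is non-increasing.

\emph{Step 2: the tail.} Let $\tau=\lambda\min(d(x,\cdot),N)$ with $\lambda$ small. By the symmetry of $P$, the numerical radius of $e^\tau\B e^{-\tau}$ on $L^2(m_0)$ is at most
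$$\sup_y\int\cosh(\lambda d(y,z))P(y,z)\,dm_0(z)\leq1+C\lambda^2.$$
The numerical radius of a $j$-th power is at most the $j$-th power of the numerical radius \cite{Pe}, and the norm is at most twice the numerical radius. So $\|e^\tau\B^je^{-\tau}\|\leq2(1+C\lambda^2)^j$. Taking $\lambda=cj^{-1/2}$ and letting $N\to\infty$, we get $\|e^{\lambda d(x,\cdot)}P_j(x,\cdot)\|_2\leq C$.

Put $R=j^{1/2+\gamma/(8n)}$. Since $m_0$ has polynomial growth, the Cauchy--Schwarz inequality gives $\int_{X\setminus B(x,R)}P_j(x,\cdot)\,dm_0\leq Cj^{-2}$. With Step 1 and \eqref{e-morrey},
$$\B^j\zeta\leq Cj^{-n}R^{2n-2-\gamma}+Cj^{-2}\leq Cj^{-1-\gamma/4}.$$
Each $\B^j\zeta$ tends to $0$ at infinity, since $\zeta$ does and $P\leq Ce^{-cd}$. Hence so does $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-decay}}
The space $H$, and so the stability condition, does not change when $h$ is multiplied by $e^{-u}$ with $u$ bounded. Necessity therefore follows from Lemma \ref{lem-nec}. We now assume stability.

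For a bounded Borel function $u$, put $Tu=\log\sum|s_j^u|_h^2$, where $\{s_j^u\}$ is an orthonormal basis for $L^2(he^{-u},m)$. This is Donaldson's map \cite{Don}, and $he^{-u}$ is balanced exactly when $Tu=u$. The Gram matrix of $\{s_j\}$ for $he^{-u}$ is $S_{e^{-u}}$, so
$$e^{Tu}=\rho\,\sy{S_{e^{-u}}^{-1}}.$$
Thus $T$ is monotone, and it is continuous under bounded pointwise convergence.

The basis $\{s_j^u\}$ defines a map $F_u$, which forms a balanced pair with $m_u=e^{Tu-u}m$. Let $\B_u$ be its Berezin transform, so that $\B_0=\B$. Applying the last formula and Lemma \ref{lem-choi} to this pair, we get for all bounded $v$
\begin{equation}\label{e-two}
\frac1{\B_u(e^{u-v})}\leq e^{Tv-Tu}\leq\B_u(e^{v-u}).
\end{equation}

\emph{Barriers.} If $\zeta\equiv0$, then $h$ is balanced. Otherwise $w\geq\B\zeta>0$. Put $u_\pm=\pm\log(1+2w)$, and let $K$ be a compact set with non-empty interior outside which $w\leq1/2$. Since $\B w=w-\zeta$, \eqref{e-two} with $u=0$ gives, outside $K$,
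$$e^{\pm Tu_\pm}\leq(1+\zeta)(1+2w-2\zeta)\leq1+2w.$$
That is, $Tu_+\leq u_+$ and $Tu_-\geq u_-$ outside $K$.

\emph{Solving outside $K$.} Start from $u_-$, and repeatedly replace a function $v$ by the function equal to $Tv$ outside $K$ and to $u_-$ on $K$. The resulting sequence increases and stays below $u_+$. Its limit $u$ satisfies
$$u_-\leq u\leq u_+,\qquad u=u_-\ \text{ on }K,\qquad Tu=u\ \text{ outside }K.$$
If $\sup w\leq1/2$, this construction works with $K=\emptyset$, and it gives a balanced metric with
\begin{equation}\label{e-small}
|u|\leq2w.
\end{equation}

\emph{Solving on $K$.} In general, $m=\theta m_u$, where $\log\theta$ is bounded and vanishes outside $K$. Put $\ell=1-e^{u-u_+}$. Then $\ell\geq0$, $\inf_K\ell>0$, and $\ell\to0$ at infinity. Outside $K$, \eqref{e-two} gives
$$\B_u(e^{u-u_+})\geq e^{Tu-Tu_+}\geq e^{u-u_+},$$
so $\B_u\ell\leq\ell$ there. Proposition \ref{prop-decay} yields $G$ such that $G^{1/2}F_u$ is $m$-balanced and $\sy G\to1$, where $\sy G$ is taken along $F_u$.

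The function $u_*=Tu+\log\sy G$ is continuous and tends to $0$. The components of $G^{1/2}(s_0^u,s_1^u,\dots)$ are orthonormal for $he^{-u_*}$, and they span $H$ because $G$ is invertible. Their squared lengths with respect to $h$ add up to $e^{u_*}$. So $he^{-u_*}$ is balanced.

\emph{Uniqueness.} If $u$ and $v$ are two solutions tending to $0$, then $e^{v-u}\leq\B_ue^{v-u}$ by \eqref{e-two}. If $v-u$ had a positive maximum, it would be constant, which is impossible. So $v\leq u$, and by symmetry $v=u$.\qed

\section{Applications}\label{sec-6}
We normalize $dd^c=\frac i{2\pi}\partial\bar\partial$, so that the metric $e^{-\phi}$ has curvature form $dd^c\phi$.

\subsection{Calabi--Yau manifolds}
\begin{proof}[Proof of Theorem \ref{thm-cy}]
Fix $o\in X$ and put
$$r(x)=\sup\{r\leq1+d(o,x):|\mathrm{Rm}|\leq r^{-2}\text{ on }B(x,r)\}.$$
Then $\inf r>0$, and $r\to\infty$ at infinity. We use three known results.
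\begin{itemize}
\item Since $X$ is Ricci-flat and non-collapsed, there is a small $c_0>0$ with the following property. For $l\leq c_0r(x)$, there is a holomorphic chart onto the unit ball, centered at $x$ and contained in $B(x,r(x)/2)$, in which $l^{-2}\omega=dd^c\phi$. Here $\phi=|z|^2+O(|z|^3)$ is uniformly strictly plurisubharmonic, and all its derivatives are uniformly bounded. See \cite[Proposition 1.2]{TY} and \cite[Theorem 9]{WY}.
\item In a non-collapsed unit ball of a Ricci-flat manifold, the set where the curvature scale is at most $t\leq1$ has volume at most $C_qt^q$, for each $q<4$ \cite{CN}. By rescaling, and by volume comparison for the term $1+d(o,x)$,
\begin{equation}\label{e-cn}
\int_{B(x,R)}r^{-3}\,\omega^n\leq CR^{2n-3}\qquad(x\in X,\ R>0).
\end{equation}
\item Let $\omega'\in c_1(\mathcal O(1))$ range over a $C^\infty$-bounded set of uniformly positive K\"ahler forms on $\PP^n$. The Bergman function of $\mathcal O(N)$ with respect to $(N\omega')^n/n!$ is $1+c_n\mathrm{Scal}(\omega')N^{-1}+O(N^{-2})$, uniformly in $\omega'$ \cite[Theorems 4.1.1 and 4.1.2]{MM}.
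\end{itemize}
By the first result, $(L^k,h^k,\mu_k+\sigma)$ has bounded geometry over $(X,k\omega)$. When $\sigma=0$, the constants are independent of $k$. We claim that its Bergman function satisfies
\begin{equation}\label{e-tyz}
|\rho_k(x)-1|\leq C\big(kr(x)^2\big)^{-2}.
\end{equation}
For $\sigma=0$ the claim is for all $x$ and $k$. For general $\sigma$ it is for fixed $k$ and $x$ outside a compact set.

We may assume that $kr(x)^2$ is large. Choose $l\in[c_0r(x)/2,c_0r(x)]$ such that $N=kl^2$ is an integer. The chart misses the support of $\sigma$. Since $\phi-\log(1+|z|^2)=O(|z|^3)$, a cut-off on a small fixed ball glues $\phi$ to the Fubini--Study potential. This gives a form $\omega'$ as in the third result, with $\mathrm{Scal}(\omega')=0$ at the center. The triples over $(X,k\omega)$ and $(\PP^n,N\omega')$ coincide on a ball of radius $c\sqrt N$. So \eqref{e-tyz} follows from Lemma \ref{lem-local}(2).

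In particular $\rho_k\to1$ at infinity, and $|\rho_k-1|\leq C(\sqrt k\,r)^{-3}$. By \eqref{e-cn}, condition \eqref{e-morrey} holds on $(X,k\omega)$ with $\gamma=1$, uniformly in $k$ if $\sigma=0$. Theorem \ref{thm-decay} gives the first assertion of (1). If $\sigma=\beta\nu$, a proper analytic set has measure $\beta\nu(D)$ when it contains $D$, and measure zero otherwise. This gives the stated form of the stability condition.

Now let $\sigma=0$. Then $\sup|\rho_k-1|\leq Ck^{-2}$, so for large $k$ there are no base points and the triple is stable. By Lemma \ref{lem-green},
$$w\leq C\sum_{j\geq0}\min\big(k^{-2},(1+j)^{-5/4}\big)\to0.$$
By \eqref{e-small}, the balanced metric $h^ke^{-u_k}$ satisfies $\sup|u_k|\to0$.

In the charts of Definition \ref{d-bg} for $k\omega$, the function $e^{u_k}|e|_{h^k}^{-2}$ is the squared norm of a holomorphic vector, and it is bounded above and below. The first result lets us choose the frames $e$ with $\log|e|_{h^k}$ bounded in $C^3$. Cauchy's estimates then bound $u_k$ in $C^3$ on smaller balls. By interpolation, $\sup|dd^cu_k|_{k\omega}\to0$. Since $\omega_k=k\omega+dd^cu_k$, this proves (2).
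\end{proof}

\subsection{Hypersurfaces}
\begin{proof}[Proof of Theorem \ref{thm-hyp}]
Put $U(x)=\log f(x)-x$. Integrating \eqref{e-model} twice gives
$$U(e^t)=at+c+Y(t),\qquad Y,Y',Y''=O(e^{-t/4})\quad(t\to+\infty).$$
In particular, $xU'(x)$ and $U(x)-a\log(1+x)$ are bounded on $[0,\infty)$.

Let $d=\deg Q$. For large $r=|z|$ we have $|\nabla Q|\geq cr^{d-1}$ and $|\nabla^jQ|\leq Cr^{d-j}$, so $\delta\leq Cr$. Let $\phi_0$ be a continuous function on $\C^n$ such that, for large $r$,
$$\phi_0=|z|^2+U(\delta^2)+a\log|\nabla Q|^2.$$
We apply Theorem \ref{thm-decay} to $h=e^{-\phi_0}$ and $m=\mu+\beta\nu$.

\emph{Bounded geometry and stability.} For a large constant $M$, the holomorphic vector $\mathbf Q=(M^j\nabla^jQ)_{0\leq j\leq d}$ has no zeros and satisfies $|\nabla\mathbf Q|\leq C|\mathbf Q|/M$. So $\log|\mathbf Q|^2$ is Lipschitz, and its complex Hessian is $O(M^{-2})$. Since $\phi_0-|z|^2-a\log|\mathbf Q|^2$ is bounded, conditions (1) and (2) of Definition \ref{d-bg} hold. Condition (3) follows from the area bound $\nu(B(x,R))\leq CR^{2n-2}$ for algebraic hypersurfaces.

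The space $H$ contains all polynomials, so it defines an embedding. It also follows that $H|_Z$ has finite dimension only for finite sets $Z$, and these have measure zero. So the triple is stable.

\emph{The model.} For $Q=z_1$ the weight is $\phi_*=\log f(|z_1|^2)+|z'|^2$, where $z'=(z_2,\dots,z_n)$. This triple also has bounded geometry. The monomials $\sqrt{c_i/\alpha!}\,z_1^iz'^\alpha$ form an orthonormal basis, so its Bergman function is $1$.

\emph{First estimate.} Let $|x|=r$ be large, and put $\Lambda=(\log r)^2$. After a unitary change of coordinates, $\nabla Q(x)=(|\nabla Q(x)|,0,\dots,0)$. On $B(x,2\Lambda)$ use the coordinates
$$\xi=\big(Q(z)/|\nabla Q(x)|,\,z'\big).$$
Their Jacobian matrix is $I+O(\Lambda/r)$, and $D=\{\xi_1=0\}$. So $m$ agrees with the model measure up to a factor $1+O(\Lambda/r)$. Also
\begin{gather*}
|\nabla Q|=|\nabla Q(x)|\big(1+O(\Lambda/r)\big),\qquad U(\delta^2)=U(|\xi_1|^2)+O(\Lambda/r),\\
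|\xi-\xi(x)|^2=|z-x|^2+O(\Lambda^3/r).
\end{gather*}
Hence $\phi_0-\phi_*(\xi)$ is a pluriharmonic function plus $O(\Lambda^3/r)$. The pluriharmonic function is absorbed by a change of frame. Lemma \ref{lem-local}(2) gives
$$|\rho(x)-1|\leq Cr^{-1}(\log r)^6.$$

\emph{Second estimate.} Suppose now that $\delta(x)\geq r^{1/4}$. We have $|\nabla^j\log\delta|\leq C\delta^{-j}$ for $j=1,2$. So $\delta$ is comparable to $\delta(x)$ on $B(x,2\Lambda)$, and this ball misses $D$. On it,
$$\phi_0=|z|^2+a\log|Q|^2+c+Y(\log\delta^2).$$
The second term is pluriharmonic. The last term has Hessian $O(\delta^{-5/2})$, so it is affine up to an error $O(\Lambda^2\delta^{-5/2})$. Comparing with the Gaussian weight gives
$$|\rho(x)-1|\leq C\delta^{-5/2}(\log r)^4.$$

\emph{Conclusion.} Restricting $Q$ to the complex line through $z$ in the direction $\overline{\nabla Q(z)}$ shows that $\dist(z,D)\leq d\,\delta(z)$. The two estimates therefore combine to give, on all of $\C^n$,
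$$|\rho-1|\leq C\big(1+\dist(z,D)\big)^{-9/4}(1+|z|)^{-1/20}.$$
By the area bound and Lelong's lower bound, $D\cap B(x,2R)$ is covered by $C(R/t)^{2n-2}$ balls of radius $t$, for $t\leq R$. Hence
$$m\big(B(x,R)\cap\{\dist(\cdot,D)\leq t\}\big)\leq Ct^2R^{2n-2}\qquad(t,R\geq1).$$
So the integral of $(1+\dist(\cdot,D))^{-9/4}$ over any ball of radius $R\geq1$ is at most $CR^{2n-2}$. Split $B(x,R)$ into the part where $|z|\geq R$ and dyadic shells in $|z|<R$. Since $2n-2>1/20$, this gives \eqref{e-morrey} with $\gamma=1/20$. Theorem \ref{thm-decay} now applies.
\end{proof}

\section{Stein manifolds}
\begin{lem}\label{lem-runge}
Let $K\subset K'$ be compact subsets of a Stein manifold $X$, with $K$ holomorphically convex. Every Borel function on $K'\setminus K$ is a limit in $m$-measure of functions in $\mathcal O(X)$ that tend to $0$ uniformly on $K$.
\end{lem}
\begin{proof}
By Runge's theorem, there are polynomials on $\C$ that converge pointwise to the indicator of $\{\operatorname{Re}t\geq0\}$, locally uniformly on $\{\operatorname{Re}t<0\}$. So the closure of $\mathcal O(X)$ for convergence in measure on $K'\setminus K$ is an algebra that contains the indicators of the sets $\{\operatorname{Re}\psi\geq0\}$, $\psi\in\mathcal O(X)$. These sets generate the Borel sets, so the closure consists of all Borel functions.

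The limits in the statement form a closed $\mathcal O(X)$-module, and hence a closed ideal in this algebra. The ideal contains the indicator of $\{\operatorname{Re}\psi\geq0\}$ whenever $\operatorname{Re}\psi<0$ on $K$. By convexity, countably many such sets cover $K'\setminus K$. So the ideal contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stein}]
If $F$ is balanced, then $1=\int P(x,y)\,dm(y)>m(\{x\})$ for every $x$.

Conversely, assume that all atoms have mass less than $1$, and fix an embedding $\Psi$ of $X$ in some $\C^N$. We construct an exhaustion by holomorphically convex compact sets $K_j\subset\operatorname{int}K_{j+1}$, together with holomorphic maps $F_j:X\to\C^{N_j}\setminus\{0\}\subset\ell^2$ that induce projective embeddings and satisfy
$$M_j=\int_{K_j}\iota([F_j])\,dm<I.$$
Start with $K_0=\emptyset$ and $F_0=(1,\Psi)$.

Given $K_j$ and $F_j$, choose $K_{j+1}$ so that the non-atomic part of $m$ gives $K_{j+1}\setminus K_j$ mass greater than $N_j$. Define a vector valued step function $v$ on $K_{j+1}\setminus K_j$ as follows. On disjoint subsets of suitable masses, let $v$ run through an orthonormal eigenbasis of $M_j$ in $\C^{N_j}$, so that these subsets contribute $(1-2^{-j-1})(I-M_j)$ to $\int\iota([v])dm$. Divide the remainder into finitely many sets of mass less than $1$, and send them to distinct new coordinate vectors. Then $M_j+\int\iota([v])dm$ has norm less than $1$, and its compression to $\C^{N_j}$ exceeds $(1-2^{-j})I$.

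By Lemma \ref{lem-runge}, there is a holomorphic map arbitrarily close to $F_j$ uniformly on $K_j$, and to $v$ in measure on $K_{j+1}\setminus K_j$. Append to it the coordinates $\epsilon(1,\Psi)$, with $\epsilon$ small, and call the result $F_{j+1}$. By dominated convergence, we can arrange that
$$\|M_{j+1}\|<1,\qquad\text{the compression of }M_{j+1}\text{ to }\C^{N_j}\text{ exceeds }(1-2^{-j})I.$$

These two inequalities, and the property of being an embedding on $K_j$, survive small uniform perturbations of $F_{j+1}$ on $K_{j+1}$ as a holomorphic map to $\ell^2$. If each approximation is close enough, the maps $F_j$ therefore converge locally uniformly to a map $F$ that has all of these properties. So $[F]$ is an embedding. Its center of mass is at most $I$, and it is at least $I$ on finitely supported vectors. Hence it equals $I$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} L. Biliotti and A. Ghigi, \emph{Stability of measures on K\"ahler manifolds}, Adv. Math. 307 (2017).
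\bibitem{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994).
\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).
\bibitem{Ch} M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. 18 (1974).
\bibitem{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987).
\bibitem{De} H. Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\bar\partial$ equation}, Ann. Inst. Fourier 48 (1998).
\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
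\bibitem{Don} S. K. Donaldson, \emph{Some numerical results in complex differential geometry}, Pure Appl. Math. Q. 5 (2009).
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.
\bibitem{IKPS} L. Ioos, V. Kaminker, L. Polterovich and D. Shmoish, \emph{Spectral aspects of the Berezin transform}, Ann. H. Lebesgue 3 (2020).
\bibitem{Ke} J. Keller, \emph{Ricci iterations on K\"ahler classes}, J. Inst. Math. Jussieu 8 (2009).
\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.
\bibitem{MW} J. Miles and J. Williamson, \emph{A characterization of the exponential function}, J. London Math. Soc. 33 (1986).
\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
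\bibitem{Pe} C. Pearcy, \emph{An elementary proof of the power inequality for the numerical radius}, Michigan Math. J. 13 (1966).
\bibitem{S2} J. Sun, \emph{An infinite dimensional balanced embedding problem II: uniqueness}, arXiv:2311.10948.
\bibitem{S3} J. Sun, \emph{An infinite dimensional balanced embedding problem III: Asymptotics near infinity}, arXiv:2405.08346.
\bibitem{SS} J. Sun and S. Sun, \emph{An infinite dimensional balanced embedding problem I: existence}, arXiv:2309.01097.
\bibitem{Th} A. C. Thompson, \emph{On certain contraction mappings in a partially ordered vector space}, Proc. Amer. Math. Soc. 14 (1963).
\bibitem{TY} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990).
\bibitem{WY} D. Wu and S.-T. Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020).
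\end{thebibliography}

\end{document}
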